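\documentclass[leqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{defn}[lem]{Definition}
\newtheorem*{nota}{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\GL}{GL}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
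\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Mhat}{\widehat{\mathcal{M}}}
\newcommand{\Kmod}{K_0^{\mathrm{mod}}}

\title[Groups with a quotient map]{The finite groups with a quotient map on the equivariant Grothendieck ring of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field $k$ of characteristic zero we determine all finite groups $G$ for which $[X]\mapsto[X/G]$ is a well defined map from the $G$-equivariant Grothendieck ring to the completed Grothendieck ring of varieties. The Sylow subgroups have to be abelian, the fields $k(\zeta_p)$ have to contain enough roots of unity, and certain prime ideals have to be principal. If the commutator subgroup of $G$ is nilpotent, the same criterion holds without completing or localizing. We construct the map over general base schemes, for tame actions and for wild actions with solvable stabilizers. This extends Hartmann's theorem on abelian groups.
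\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $S$ be a scheme with a good action of a finite group $G$. The equivariant Grothendieck ring $K_0^G(\Var_S)$ is defined by two kinds of relations between $G$-varieties over $S$. One may cut along invariant closed subschemes, and an equivariant affine bundle of rank $d$ over $B$ has class $\LL^d[B]$, where $\LL$ is the class of the affine line. The second relation is required in motivic integration, but it is not clear that it survives taking quotients. We say that the \emph{quotient map exists with values in} a $K_0(\Var_{S/G})$-algebra $R$ if there is a group homomorphism
\[
K_0^G(\Var_S)\to R,\qquad [X]\mapsto [X/G].
\]

Bittner constructed this map for free actions on $S$ in characteristic zero \cite[Lemma~3.2]{Bi2}. For $s\in S/G$ let $F_s$ be the residue field and $G_s$ the stabilizer of a point above $s$. Hartmann \cite[Theorem~8.1]{Ha}, building on Esnault and Viehweg \cite{EV}, proved that the quotient map exists if $G$ is abelian and each $F_s$ contains the $|G_s|$-th roots of unity. Its target $K_0^*(\Var_{S/G})$ is the usual Grothendieck ring for tame actions, and the modified one for wild actions. She also observed that the map fails to exist for $\Z/4\Z$ over $\Q$, by \cite{EV}, and for Saltman's $p$-groups over $\CC$, by \cite{Ek2}. Later Esser and Scavia \cite{ES} treated quotients of line bundles by arbitrary finite groups, and related classes of quotients modulo $\LL$ to Noether's problem.

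\medskip

In this paper we find the exact condition in characteristic zero. We call $G$ \emph{admissible} over a field $k$ if the following holds for each prime $p\neq\Char k$.
\begin{itemize}
\item[(A1)] The Sylow $p$-subgroups of $G$ are abelian, and $k(\zeta_p)$ contains a root of unity whose order is their exponent.
\item[(A2)] The primes above $p$ are principal in the character fields that arise from the actions on elementary abelian $p$-subquotients of $G$. The precise form is given in Definition~\ref{admissible}.
\end{itemize}
Let $\Mhat_k$ be the value ring of motivic integration, i.e., the completion of $K_0(\Var_k)[\LL^{-1}]$ for the dimension filtration.

\begin{thm*}[Theorem \ref{classification}]
Let $k$ be a field of characteristic zero and $G$ any finite group. The quotient map $K_0^G(\Var_k)\to\Mhat_k$ exists if and only if $G$ is admissible over $k$. If $[G,G]$ is nilpotent, this is also equivalent to the existence of the quotient map $K_0^G(\Var_k)\to K_0(\Var_k)$.
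\end{thm*}

\noindent
The second statement covers all nilpotent, supersolvable and metabelian groups, and it is new already for abelian groups. For example, an abelian group has a quotient map over $\mathbb{R}$ if and only if it has no element of order $4$. It has one over $\Q$ if and only if its exponent is squarefree and each of its prime factors is at most $43$ or equal to $61$, $67$ or $71$.

The existence statement holds over general bases, and only needs a localization.

\begin{thm*}[Theorem \ref{existence}]
Assume that $G_s$ is admissible over $F_s$ for all $s\in S/G$. Then the quotient map exists with values in
\begin{enumerate}
\item $K_0^*(\Var_{S/G})$, if all $[G_s,G_s]$ are nilpotent;
\item $K_0^*(\Var_{S/G})[(\LL^n-1)^{-1},\,n\geq1]$, if all $G_s$ are solvable;
\item the localization of $K_0(\Var_{S/G})$ at the monic polynomials in $\LL$, if the action is tame.
\end{enumerate}
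\end{thm*}

\noindent
Hartmann's hypotheses are a special case of (1). We also show that her target in the wild case is the best possible: over a field, the failure of the scissors relation for quotients generates exactly the relations of the modified ring, see Proposition~\ref{optimal}.

Three questions are not settled here. We do not know whether the localizations in (2) and (3) are needed, we do not treat wild non-solvable stabilizers, and we prove the necessity of admissibility only in characteristic zero.

\medskip

To construct the map for solvable $G$ we divide by one minimal normal subgroup $A$ at a time. If $|A|$ is invertible, the quotient of a vector space by $A$ is stratified by torsors under tori. Their character lattices are of the kind studied by Swan and Lenstra in their work on Noether's problem \cite{Sw2,Le}, which is the origin of conditions like (A2). Using (A1) we build a vector bundle with an action of $G/A$ whose strata lie over the same bases. Using (A2) we compare the strata. For non-solvable groups we show that Dress's idempotent in the Burnside ring becomes $1$ after localization. The idea of getting relations in the Grothendieck ring from isomorphic permutation lattices is due to Ganz, see \cite[Section~2]{BL}.

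For the converse we use cohomological invariants of the type introduced by Ekedahl \cite{Ek1,Ek2}, who applied them to the examples of Saltman and Swan. To detect (A2) over every field, including algebraically closed ones, we evaluate them on torus bundles over curves whose Jacobians have few endomorphisms.

\section{Preliminaries}\label{prelim}

\noindent
We use the setting of \cite[Sections~2--5]{Ha}. Thus $S$ is a separated scheme with a \emph{good} $G$-action, i.e., each orbit lies in an affine open subscheme. We assume that $S\to S/G$ is finite and that $S/G$ is separated. As we argue by Noetherian induction, we take $S/G$ to be Noetherian. The action is \emph{tame} if $|G_s|$ is invertible in $F_s$ for all $s$, and \emph{wild} otherwise.

The objects of $(\Sch_{S,G})$ are separated $S$-schemes of finite type with a compatible good action. An \emph{equivariant affine bundle} is a torsor under an equivariant vector bundle, its \emph{translation space}, together with a compatible $G$-action. Over the spectrum of a field we call it an \emph{affine $G$-space}; the group may act nontrivially on the field. The modified ring $\Kmod$ is obtained from $K_0$ by identifying source and target of every universal homeomorphism. We put $K_0^*=K_0$ if the action under consideration is tame, and $K_0^*=\Kmod$ otherwise.

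\begin{nota}
All these rings are $\Z[t]$-modules via $t\mapsto\LL$, and a quotient map is automatically $\Z[t]$-linear. Let $\Sigma_0=\{1\}$, let $\Sigma_1\subset\Z[t]$ be the multiplicative set generated by all $t^n-1$, and let $\Sigma_2$ be the set of monic polynomials. We put
\[
R_i(T):=\Sigma_i^{-1}K_0^*(\Var_T).
\]
In characteristic zero there are maps $R_0(k)\to R_1(k)\to R_2(k)\to\Mhat_k$. For a point $b$ of a $G$-scheme, with stabilizer $G_b$ and residue field $\kappa(b)$, we put $k_b:=\kappa(b)^{G_b}$.
\end{nota}

The following operations respect both defining relations, are $\Z[t]$-linear and do not change quotients: \emph{inflation} along a surjection of groups, \emph{induction} $X\mapsto G\times^HX$ from a subgroup, and \emph{descent} $X\mapsto X/N$ for a normal subgroup $N$ such that $S\to S/N$ is an $N$-torsor. We also need three facts from \cite{Ha}, which hold for all finite groups.

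\begin{lem}\label{facts}
\begin{enumerate}
\item If $Y\subset X$ is closed and invariant, then $[X/G]=[Y/G]+[(X\setminus Y)/G]$ in $K_0^*(\Var_{S/G})$.
\item Let $V\to B$ be a morphism in $(\Sch_{S,G})$, and let $b\in B$ have image $x\in B/G$. Then $k_b/\kappa(x)$ is finite and purely inseparable, and trivial in the tame case. Moreover $[(V/G)_x]=[V_b/G_b]$ in $K_0^*(\Var_{\kappa(x)})$.
\item The rings $R_i$ commute with direct limits of Noetherian base rings. Hence an element of $R_i(B/G)$ is zero if its fibers at all points are zero.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \cite[Lemmas~5.5 and~5.6]{Ha}, and (3) from \cite[Lemma~5.4]{Ha} and its proof by Noetherian induction. The proofs of \cite[Lemmas~5.5 and~5.6]{Ha} contain the statement on $k_b$. The first step of the proof of \cite[Lemma~5.10]{Ha}, together with \cite[Remark~5.11]{Ha}, identifies $[(V/G)_x]$ with the class of the quotient of the preimage of the orbit of $b$. It does not use that $G_b$ is normal. This preimage is $G\times^{G_b}V_b$, whose quotient is $V_b/G_b$.
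\end{proof}

\begin{cor}\label{reduction}
Let $V\to B$ be an equivariant affine bundle of rank $d$ such that $[V_b/G_b]=\LL^d\in R_i(k_b)$ for all $b\in B$. Then $[V/G]=\LL^d[B/G]\in R_i(S/G)$. If the assumption holds for all equivariant affine bundles, the quotient map exists with values in $R_i(S/G)$.\qed
\end{cor}

Let $\Omega(\Gamma)$ be the Burnside ring of a finite group $\Gamma$. An element of $\Omega(\Gamma)$ is determined by its \emph{marks} $\varphi_H$, where $\varphi_H(I)=|I^H|$ for a subgroup $H$ and a $\Gamma$-set $I$. We extend the marks to maps $\Omega(\Gamma)[t]\to\Z[t]$. Every $u\in\Omega(\Gamma)[t]$ satisfies $\prod_H(u-\varphi_H(u))=0$, so
\begin{equation}\label{divides}
u \text{ divides } \textstyle\prod_H\varphi_H(u) \text{ in } \Omega(\Gamma)[t].
\end{equation}
A homomorphism $G\to\Gamma$ makes $K_0^G(\Var_S)$ an algebra over $\Omega(\Gamma)[t]$.

\section{Admissible groups}

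\begin{defn}
Let $\Gamma$ be a finite group of order prime to $p$. A finite $\F_p\Gamma$-module $U$ is \emph{principal} if the following holds for every irreducible complex character $\chi$ occurring in its Brauer character. The primes of $\Q(\chi)$ above $p$ are principal, and they have totally positive generators if $\chi$ is symplectic.
\end{defn}

\noindent
For a prime $p\ne\Char k$ put $k':=k(\zeta_p)$ and $\Delta:=\Gal(k'/k)$. If $A$ is a normal elementary abelian $p$-subgroup of a group $H$, then $H\times\Delta$ acts on $\hat A:=\Hom(A,\mu_p(k'))$ by $((h,\delta)\lambda)(a)=\delta(\lambda(h^{-1}ah))$.

\begin{defn}\label{admissible}
A finite group $G$ is \emph{admissible} over $k$ if for all primes $p\neq\Char k$:
\begin{itemize}
\item[(A1)] The Sylow $p$-subgroups of $G$ are abelian, of exponent $p^a$ say, and $\zeta_{p^a}\in k'$.
\item[(A2)] Let $H$ be a subquotient of $G$, let $A\subset H$ be a normal elementary abelian $p$-subgroup, and let $\Gamma$ be a subgroup of the image of $H\times\Delta$ in $\GL(\hat A)$. Then $\hat A$ is a principal $\F_p\Gamma$-module.
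\end{itemize}
\end{defn}

\noindent
By (A1), the groups $\Gamma$ in (A2) have order prime to $p$. Admissibility passes to subquotients of $G$ and to extensions of $k$.

\begin{lem}\label{explicit}
Assume that $[G,G]$ is nilpotent and that \textup{(A1)} holds. For a chief factor $A$ of $G$ of $p$-power order, the image of $G\times\Delta$ in $\GL(\hat A)$ acts freely on $\hat A\setminus\{0\}$ and is cyclic of order
\[
m_A:=\operatorname{lcm}\big([G:C_G(A)],\,[k':k]\big).
\]
Condition \textup{(A2)} holds at $p$ if and only if the primes of $\Q(\zeta_d)$ above $p$ are principal for all such $A$ and all $d\mid m_A$.
\end{lem}

\begin{proof}
A normal nilpotent subgroup centralizes every chief factor, so the image is abelian and irreducible. Hence $\hat A$ is a line over a finite field, on which the image acts by scalars. This gives the first claim. It also shows that for the subgroup of order $d$ only faithful linear characters occur. Finally let $(H,A',\Gamma)$ be as in (A2). By the Jordan--H\"older theorem, every composition factor of $\hat A'$ under the preimage of $\Gamma$ in $G\times\Delta$ occurs in $\hat A$ for a chief factor $A$ of $G$.
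\end{proof}

Let $\MM\supset\Z\Gamma$ be any maximal order in $\Q\Gamma$. All modules are finitely generated. We use the following classical results.
\begin{itemize}
\item A nonzero projective $\Z\Gamma$-module is locally free, and is the sum of a free module and a module of rank one \cite{Sw1}.
\item The reduced norm identifies the locally free class group of $\MM$ with the product of the class groups of the fields $\Q(\chi)$, taken in the narrow sense for symplectic $\chi$. Here $\chi$ runs through the irreducible characters up to Galois conjugacy \cite[Theorem~35.14]{Re}.
\item (Oliver) If $Q$ is projective of rank $r$ and $\MM\otimes_{\Z\Gamma}Q$ is stably free, then $Q\oplus\Z[J]\cong\Z\Gamma^r\oplus\Z[J]$ for some finite $\Gamma$-set $J$. See \cite[Theorem~5]{Ol}, and \cite[Section~2]{EK} for this formulation.
\end{itemize}

\begin{lem}\label{class}
Let $p\nmid|\Gamma|$, let $U$ be an $\F_p\Gamma$-module, and let $0\to Q\to\Z\Gamma^r\to U\to0$ be exact. Then $Q$ is projective. If $U$ is principal, then $\MM\otimes_{\Z\Gamma}Q$ is stably free. The converse holds if $U$ is simple.
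\end{lem}

\begin{proof}
The module $Q$ is free away from $p$. The ring $\Z_p\Gamma=\MM\otimes\Z_p$ is a product of matrix rings over the completions of the rings of integers of the $\Q(\chi)$ at the primes $\mathfrak p\mid p$. Hence $Q$ is projective, and $\MM\otimes Q\subset\MM^r$ has quotient $U$. The simple $\F_p\Gamma$-modules correspond to the pairs $(\chi,\mathfrak p)$, and the Brauer character of such a module is a sum of conjugates of $\chi$. Under the reduced norm, each composition factor $(\chi,\mathfrak p)$ of $U$ contributes the class of $\mathfrak p$ to the class of $\MM\otimes Q$. All primes of $\Q(\chi)$ above $p$ are conjugate, so both claims follow.
\end{proof}

\section{Equivariant torsors under tori}

\noindent
Fix a homomorphism $G\to\Gamma$ and $B\in(\Sch_{S,G})$. For a $\Gamma$-lattice $M$ let $T_M$ be the split torus with character group $M$, with its $\Gamma$-action. An \emph{$M$-torsor} is a $T_M$-torsor $X\to B$ in $(\Sch_{S,G})$ whose action map is $G$-equivariant. Thus $X=\Spec_B\bigoplus_{m\in M}\mathcal L_m$ for line bundles $\mathcal L_m$ which are permuted by $G$. Summing only over a $\Gamma$-sublattice $N\subset M$ gives an $N$-torsor $X_N\to B$. If $M/N$ is torsion free, then $X\to X_N$ is an $M/N$-torsor.

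For a finite $\Gamma$-set $I$ define $c_I\in\Omega(\Gamma)[t]$ recursively by
\begin{equation}\label{recursion}
t^{|I|}=\sum_{J}\Ind_{\Gamma_J}^\Gamma c_J,
\end{equation}
where $J$ runs through the subsets of $I$ up to the action of $\Gamma$, and $\Gamma_J$ is the stabilizer of $J$. The mark of the right hand side at $H$ is the sum of $\varphi_H(c_J)$ over all $H$-stable $J$. By induction we get
\begin{equation}\label{marks}
\varphi_H(c_I)=\prod_{O\in H\backslash I}(t^{|O|}-1).
\end{equation}
In particular $c_{I\sqcup J}=c_Ic_J$, and $c_I$ is compatible with restriction along group homomorphisms. The next lemma is the equivariant form of a computation of R\"okaeus \cite{Ro} and Bergh \cite{Be}.

\begin{lem}\label{perm}
Every $\Z[I]$-torsor $X\to B$ has class $c_I[B]$ in $K_0^G(\Var_S)$.
\end{lem}

\begin{proof}
We may assume $G=\Gamma$. The equivariant vector bundle $\Spec_B\Sym(\bigoplus_{j\in I}\mathcal L_j)$ has class $\LL^{|I|}[B]$. The locus where exactly the coordinates in $J$ are nonzero is the $\Gamma_J$-equivariant torsor $X_{\Z[J]}$. Now use \eqref{recursion} and induction on $|I|$.
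\end{proof}

For cyclic groups we can replace permutation lattices by certain projective modules without localizing. The d\'evissage along the quotients of $\Gamma$ is inspired by \cite[Section~2]{Le}.

\begin{lem}\label{cyclic}
Let $\Gamma$ be cyclic, and let $M$ be a projective $\Z\Gamma$-module of rank $r$ such that $\MM\otimes M$ is stably free. Then every $M$-torsor $X\to B$ has class $c_\Gamma^r[B]$ in $K_0^G(\Var_S)$.
\end{lem}

\begin{proof}
We use induction on $n=|\Gamma|$. Splitting off a free summand and using Lemma~\ref{perm}, we may assume that $r=1$. Then $\MM\otimes M$ is free, because $\MM=\prod_{d\mid n}\Z[\zeta_d]$. Writing hats for profinite completions, we get
\[
M\cong M(\alpha):=\Q\Gamma\cap\alpha\widehat\Z\Gamma\quad\text{for some }\alpha\in\widehat\MM^\times.
\]
For a subgroup $C\subset\Gamma$ let $e=|C|^{-1}\sum_{c\in C}c$, so that $e\Z\Gamma=\Z[\Gamma/C]$. Put
\[
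U_C:=\{1-e+v\mid v\in(e\widehat\Z\Gamma)^\times\}\subset\widehat\MM^\times.
\]
If $d=[\Gamma:C]$, then $U_C$ has nontrivial components only at the divisors of $d$. It surjects onto the component at $d$, because a surjection of commutative semilocal rings is surjective on units. Hence the $U_C$ generate $\widehat\MM^\times$. The claim holds for $M(1)=\Z\Gamma$, so it suffices to pass from $M(\alpha)$ to $M=M(\alpha u)$ with $u=1-e+v\in U_C$. For $C=1$ the two lattices are equal, so assume $C\neq1$.

Choose $a\in e\Z\Gamma$, invertible in $e\Q\Gamma$, with $a\equiv v$ modulo $ne\widehat\Z\Gamma$. Put $f=1-e+a$. Then $fu^{-1}\in1+ne\widehat\Z\Gamma\subset\widehat\Z\Gamma$. So $M':=fM(\alpha)$ is a sublattice of $M$, and it is isomorphic to $M(\alpha)$. Both $u$ and $f$ act as the identity on the kernel of $e$, hence $M$ and $M'$ meet this kernel in the same lattice $N$. The quotients $M/N\cong eM(\alpha u)$ and $M'/N\cong eM(\alpha)$ are of rank one and satisfy the assumptions of the lemma for $\Gamma/C$. The induction hypothesis, applied to $X\to X_N$ and to $X_{M'}\to X_N$, gives
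\[
[X]=c_{\Gamma/C}[X_N]=[X_{M'}].
\]
Finally $[X_{M'}]=c_\Gamma[B]$, because $M'\cong M(\alpha)$.
\end{proof}

\begin{prop}\label{torsors}
Let $p\nmid|\Gamma|$, and let $M\subset\Z[I]$ be a sublattice such that $U=\Z[I]/M$ is a principal $\F_p\Gamma$-module. Then every $M$-torsor $X\to B$ has class $c_I[B]$ in $\Sigma_1^{-1}K_0^G(\Var_S)$. If $\Gamma$ is cyclic and acts freely on $I$, this holds in $K_0^G(\Var_S)$.
\end{prop}

\begin{proof}
The second claim follows from Lemmas~\ref{class} and~\ref{cyclic}. For the first, choose a sequence $0\to Q\to\Z\Gamma^r\to U\to0$ and put $W=\Z[I]\times_U\Z\Gamma^r$. The sequence $0\to M\to W\to\Z\Gamma^r\to0$ splits. So does $0\to Q\to W\to\Z[I]\to0$, because its $\Z$-dual ends in a projective module. Hence $M\oplus\Z\Gamma^r\cong Q\oplus\Z[I]$. By Lemma~\ref{class} and Oliver's theorem there is a finite $\Gamma$-set $J$ with $M\oplus\Z[J]\cong\Z[I\sqcup J]$. Applying Lemma~\ref{perm} to $X\times T_{\Z[J]}$, once over $X$ and once over $B$, gives $c_J[X]=c_Jc_I[B]$. By \eqref{divides} and \eqref{marks}, $c_J$ divides an element of $\Sigma_1$.
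\end{proof}

\section{Quotients of affine spaces by solvable groups}

\noindent
In this section and the next, $G$ acts on a field $K$, not necessarily faithfully, and $k:=K^G$. A \emph{$G$-module} is a finite dimensional $K$-vector space with a semilinear action, which we also view as a scheme. We first divide by a normal subgroup of invertible order.

\begin{lem}\label{tamestep}
Assume that $G$ is admissible over $k$. Let $A\subset G$ be a minimal normal subgroup which is a $p$-group with $p\neq\Char k$ and which acts trivially on $K$. Let $E$ be a $G$-module of dimension $d$ with $E^A=0$. Then
\[
[E/A]=\LL^d\in\Sigma_1^{-1}K_0^{G/A}(\Var_K).
\]
If $[G,G]$ is nilpotent, this holds in $K_0^{G/A}(\Var_K)$.
\end{lem}

\begin{proof}
Put $\Pi=G\times\Delta$ and $B=\Spec(K\otimes_kk')$. By descent along $\Delta$ we may replace $E$ by its pullback to $B$ and work in $K_0^{\Pi/A}(\Var_B)$. Then $E=\bigoplus_{\lambda\in\hat A\setminus\{0\}}E_\lambda$, where $A$ acts on $E_\lambda$ by $\lambda$, and $gE_\lambda=E_{g\lambda}$.

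We first construct a second vector bundle, on which $A$ acts trivially. Let $P$ be a Sylow $p$-subgroup of $G$, of exponent $p^a$. It contains $A$ and is abelian, so it lies in the stabilizer $\Pi_\lambda$ of each $\lambda$, with index prime to $p$. By (A1), $\lambda$ extends to a character $\psi\in H^1(P,\mu_{p^a}(k'))$. By the double coset formula, the corestriction of $\psi$ to $\Pi_\lambda$ restricts to $\lambda^{[\Pi_\lambda:P]}$ on $A$. Taking a suitable power, we get a cocycle $z\colon\Pi_\lambda\to\mu_{p^a}(k')$ with $z|_A=\lambda$. Let $L_\lambda$ be the line $k'$ with the semilinear $\Pi_\lambda$-action $g*v=z(g)g(v)$. We do this for one $\lambda$ in each orbit and induce to $\Pi$. This yields lines $L_\lambda$ for all $\lambda$, permuted by $\Pi$, such that $A$ acts on $L_\lambda$ by $\lambda$. Now
\[
E':=\bigoplus_\lambda E'_\lambda,\qquad E'_\lambda:=E_\lambda\otimes_{k'}L_\lambda^{-1},
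\]
is a $\Pi/A$-equivariant vector bundle of rank $d$ on $B$. Hence $[E']=\LL^d$.

For a subset $I\subset\hat A\setminus\{0\}$ with stabilizer $\Pi_I$ consider the fiber products over $B$
\[
E_I=\prod_{\lambda\in I}(E_\lambda\setminus0),\qquad E'_I=\prod_{\lambda\in I}(E'_\lambda\setminus0),\qquad B_I=\prod_{\lambda\in I}\PP(E_\lambda)=\prod_{\lambda\in I}\PP(E'_\lambda).
\]
The $E'_I$ stratify $E'$. As $p$ is invertible, the $E_I/A$ stratify $E/A$. Both $E_I$ and $E'_I$ are $\Z[I]$-torsors over $B_I$. The group $A$ acts trivially on $B_I$, and $E_I/A=(E_I)_M$ for $M=\ker(\Z[I]\to\hat A)$.

Let $\Gamma$ be the image of $\Pi_I/A$ in $\GL(\hat A)$. By (A2) the $\Gamma$-module $\Z[I]/M\subset\hat A$ is principal. So Proposition~\ref{torsors} and Lemma~\ref{perm} give
\[
[E_I/A]=c_I[B_I]=[E'_I]\in\Sigma_1^{-1}K_0^{\Pi_I/A}(\Var_B).
\]
If $[G,G]$ is nilpotent, then $\Gamma$ is cyclic and acts freely on $I$ by Lemma~\ref{explicit}, so no localization is needed. Inducing to $\Pi/A$ and summing over the orbits of subsets $I$, we get $[E/A]=[E']=\LL^d$.
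\end{proof}

In the wild case we have to divide by translations.

\begin{lem}\label{wildstep}
Let $K$ be perfect of characteristic $p>0$, let $E$ be a simple $G$-module, and let $A\subset E$ be a finite $G$-stable subgroup. Then the algebraic group $E/A$ is equivariantly isomorphic to a $G$-module.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_d$ be linear coordinates on $E$, and let $L_j\subset K[E]$ be the span of the $x_\nu^{p^j}$. As $K$ is perfect, $f\mapsto f^{p^j}$ is a bijection $L_0\to L_j$, so every $L_j$ is a simple $G$-module. Consider the equivariant restriction map
\[
\rho\colon\textstyle\bigoplus_jL_j\to\Hom(A,K).
\]
Its image is a subspace stable under $p$-th powers, hence is defined over $\F_p$. It also separates the points of $A$, so $\rho$ is surjective.

Let $r\geq0$ be maximal such that $\rho$ is injective on $L_{<r}=\bigoplus_{j<r}L_j$. Since $L_r$ is simple, $\rho(L_r)\subset\rho(L_{<r})$. So $\rho(L_{<r})$ is stable under $p$-th powers and contains $\rho(L_0)$. Hence it is all of $\Hom(A,K)$, and $|A|=p^{rd}$. The $G$-module $L=\ker\rho\cap(L_{<r}\oplus L_r)$ has a basis of the form $x_\nu^{p^r}+(\text{terms of lower degree})$. It defines an equivariant homomorphism $E\to\Spec\Sym L$ which is finite and flat of degree $p^{rd}$. Its kernel contains $A$, and therefore equals $A$.
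\end{proof}

\begin{prop}\label{solvable}
Let $G$ be solvable and admissible over $k$. Put $i=0$ if $[G,G]$ is nilpotent, and $i=1$ otherwise. Then every affine $G$-space $V$ of dimension $d$ over $K$ satisfies
\[
[V/G]=\LL^d\in R_i(k).
\]
\end{prop}

\begin{proof}
We use induction on $|G|$, and for fixed order on $d$, for all fields at once. The case $d=0$ is trivial. If $G$ acts faithfully on $K$, then $V/G\cong\A^d_k$ by Galois descent. Otherwise choose a minimal normal subgroup $A$ which acts trivially on $K$. It is an elementary abelian $p$-group. Let $E$ be the translation space of $V$.

Suppose $p\neq\Char k$. Averaging over $A$ gives an equivariant decomposition $V\cong V^A\times E_1$, where $V^A$ is an affine $G/A$-space and $E_1$ is a $G$-module with $E_1^A=0$. By Lemma~\ref{tamestep},
\[
[V/A]=[V^A][E_1/A]=\LL^d\in\Sigma_i^{-1}K_0^{G/A}(\Var_K).
\]
By induction and Corollary~\ref{reduction}, the quotient map for $G/A$ exists with values in $R_i(k)$. Applying it gives the claim.

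Suppose $p=\Char k$, so that we work in the modified ring. We may assume that $k$, and hence $K$, is perfect. Indeed, by Lemma~\ref{facts}(3) an equality over the perfect closure of $k$ already holds over a finite purely inseparable extension $k_1$, and $X_{k_1}\to X$ is a universal homeomorphism for every $k$-variety $X$.

If $E$ has a submodule $E_1$ of dimension $0<d_1<d$, then $V\to V/E_1$ is an equivariant affine bundle of rank $d_1$ over an affine $G$-space of dimension $d-d_1$. Induction and Corollary~\ref{reduction} give $[V/G]=\LL^{d_1}[(V/E_1)/G]=\LL^d$. If $E$ is simple, then $E^A=E$, since $E^A$ is a nonzero submodule. So $A$ acts on $V$ through a $G$-stable group of translations. By Lemma~\ref{wildstep}, $V/A$ is an affine $G/A$-space of dimension $d$, and we conclude by induction.
\end{proof}

\section{Quotients of affine spaces by non-solvable groups}

\noindent
By Dress \cite{Dr} there is an idempotent $e_G\in\Omega(G)$ whose mark is $1$ at solvable subgroups and $0$ at all others. It has the form
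\begin{equation}\label{dress}
e_G=\sum_Ha_H[G/H]\quad\text{with } a_H\in\Z \text{ and } H\text{ solvable},
\end{equation}
because the mark is nonzero at a subgroup which is maximal with $a_H\neq0$.

\begin{lem}\label{idempotent}
We have $e_G=1$ in $\Sigma_2^{-1}K_0^G(\Var_S)$.
\end{lem}

\begin{proof}
Write $\theta:=1-e_G=[I]-[J]$ with finite $G$-sets $I$ and $J$. They are isomorphic over every solvable subgroup. Conlon's theorem \cite[\S81]{CR} says that $\Z_p[I]$ is determined by the marks of $I$ at the extensions of cyclic groups by normal $p$-groups. So $\Z[I]$ and $\Z[J]$ lie in the same genus. By Roiter's theorem \cite[(31.28)]{CR} this gives $\Z[I]\oplus\Z G\cong\Z[J]\oplus Q$ with $Q$ projective.

Consider the Grothendieck ring, for direct sum and tensor product, of the direct summands of permutation lattices. We have shown that the image of $\theta$ in this ring comes from $K_0(\Z G)$. This group is generated by modules induced from hyperelementary, hence solvable, subgroups \cite{Sw1}, and $\theta$ annihilates such modules. As $\theta=\theta^2$, the image of $\theta$ is zero. After adding the same $G$-set to $I$ and $J$, we may therefore assume that $\Z[I]\cong\Z[J]$. By Lemma~\ref{perm}, $c_J-c_I$ is then zero in $K_0^G(\Var_S)$.

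Put $u=e_G+c_J-c_I$ and $n=|I|=|J|$. By \eqref{marks}, the mark of $u$ at a solvable subgroup is $1$. At a non-solvable subgroup $H$ its leading term is $(|I^H|-|J^H|)t^{n-1}=t^{n-1}$. So $u$ divides a monic polynomial by \eqref{divides}. Since $\theta u=\theta(c_J-c_I)$ is zero in $K_0^G(\Var_S)$, the claim follows.
\end{proof}

For a normal subgroup $N\subset G$ let $\Def\colon\Omega(G)\to\Omega(G/N)$ be the additive map $I\mapsto N\backslash I$. With $\mu$ the M\"obius function of the lattice of subgroups, put
\[
m_{G,N}=|G|^{-1}\sum_{XN=G}|X|\,\mu(X,G).
\]
One calls $G$ a \emph{$B$-group} if $m_{G,N}=0$ for all $N\neq1$. We use two results of Bouc \cite[Theorems~5.2.4 and~5.4.11]{Bo}. First, $\Def$ sends the primitive idempotent of $\Omega(G)\otimes\Q$ attached to a subgroup $X$ to a multiple of the one attached to $XN/N$, and this multiple is zero if $m_{X,X\cap N}=0$. Second, if $m_{G,N}\neq0$, then every $B$-group which is a quotient of $G$ is isomorphic to a quotient of $G/N$.

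\begin{lem}\label{deflation}
If all Sylow subgroups of $G$ are abelian, then $\Def(e_G)=e_{G/N}$.
\end{lem}

\begin{proof}
We claim that every non-solvable subgroup $X\subset G$ has a non-solvable $B$-group as a quotient. Granting this, $m_{X,X\cap N}\neq0$ implies that $XN/N$ is non-solvable. So the marks of $\Def(1-e_G)$ vanish at solvable subgroups, while those of $\Def(e_G)$ vanish at non-solvable ones. The two elements add up to $1$, which proves the lemma.

To prove the claim, let $L$ be the quotient of $X$ by the centralizer of a non-abelian chief factor. It has a unique minimal normal subgroup $D$, which is non-abelian and has trivial centralizer. Let $p$ divide $|D|$, so that $O_{p'}(L)=1$. For a group with abelian Sylow $p$-subgroups and trivial $O_{p'}$, the subgroup $O^{p'}$ is a direct product of an abelian $p$-group and of non-abelian simple groups. This is \cite[Theorem~2.1]{KS}, which relies on the classification of finite simple groups. As $C_L(D)=1$, we get $O^{p'}(L)=D$. Hence $|D|$ and $[L:D]$ are coprime.

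By the Schur--Zassenhaus theorem, a subgroup $Y$ with $YD=L$ contains complements $C$ of $D$, and they are all conjugate in $Y$. Their number is $|Y\cap D|/|Y\cap C_D(C)|$, so $|Y|=\sum_{C\subset Y}|C|\,|Y\cap C_D(C)|$. Summing over all complements $C$ in $L$, we find
\[
|L|\,m_{L,D}=\sum_C|C|\sum_{c\in C_D(C)}\ \sum_{Y\supset\langle C,c\rangle}\mu(Y,L)=0,
\]
because $\langle C,c\rangle=C\times\langle c\rangle$ is a proper subgroup of $L$. Every nontrivial normal subgroup of $L$ contains $D$, so $L$ is a $B$-group by transitivity of $\Def$.
\end{proof}

\begin{prop}\label{general}
Let $G$ be admissible over $k$, and let $|G|$ be invertible in $k$. Then every affine $G$-space $V$ of dimension $d$ over $K$ satisfies $[V/G]=\LL^d\in R_2(k)$.
\end{prop}

\begin{proof}
We first show for every $X\in(\Sch_{K,G})$, with $a_H$ as in \eqref{dress}, that
\begin{equation}\label{sum}
\sum_Ha_H[X/H]=1\in R_2(X/G).
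\end{equation}
By Lemma~\ref{facts} we can check this at the image of a point $b\in X$. There the fiber of $X/H=(X\times G/H)/G$ has the class of $(b\times G/H)/G_b$. The restriction of $e_G$ to $G_b$ is $e_{G_b}$. By Lemma~\ref{deflation}, its deflation to $\Gamma=\Gal(\kappa(b)/k_b)$ is $e_\Gamma$. So the fiber of the left hand side of \eqref{sum} is the image of $e_\Gamma$ under the descent map $K_0^\Gamma(\Var_{\kappa(b)})\to R_2(k_b)$. This is $1$ by Lemma~\ref{idempotent}.

Now we use \eqref{sum} for $V$ and for $\Spec K$, and Proposition~\ref{solvable} for the solvable groups $H$. We get
\[
[V/G]=\sum_Ha_H[V/H]=\LL^d\sum_Ha_H[\Spec K^H]=\LL^d\in R_2(k).\qedhere
\]
\end{proof}

\section{The quotient map}

\begin{thm}\label{existence}
Assume that $G_s$ is admissible over $F_s$ for all $s\in S/G$. Then the quotient map exists with values in $K_0^*(\Var_{S/G})$ if all $[G_s,G_s]$ are nilpotent, with values in $R_1(S/G)$ if all $G_s$ are solvable, and with values in $R_2(S/G)$ if the action is tame.
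\end{thm}

\begin{proof}
Let $V\to B$ be an equivariant affine bundle, and let $b\in B$ lie over $s\in S/G$. Then $G_b$ is conjugate to a subgroup of $G_s$, and $k_b$ contains $F_s$. So $G_b$ is admissible over $k_b$, and Proposition~\ref{solvable} or~\ref{general} applies to the affine $G_b$-space $V_b$. The theorem follows from Corollary~\ref{reduction}.
\end{proof}

In the wild case all relations of the modified ring are forced.

\begin{prop}\label{optimal}
Let $k$ be a field with trivial $G$-action whose characteristic $p$ divides $|G|$. The elements $[X/G]-[Y/G]-[(X\setminus Y)/G]$, for $X\in(\Sch_{k,G})$ and $Y\subset X$ closed and invariant, generate the kernel of $K_0(\Var_k)\to\Kmod(\Var_k)$ as a group.
\end{prop}

\begin{proof}
These elements lie in the kernel by Lemma~\ref{facts}(1). The kernel is generated as a group by the differences $[Z]-[Y]$ for universal homeomorphisms $Y\to Z$. We stratify, and factor purely inseparable extensions into steps of degree $p$. So it suffices to consider $Z=\Spec R$ and $Y=\Spec R[y]/(y^p-f)$ with $f\in R$. Using induction from a subgroup, we may assume $G=\Z/p\Z$. Let a generator act on
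\[
X=\Spec R[x,y]/(y^p-x^{p-1}y-f)
\]
by $y\mapsto y+x$. Then $X$ is finite free over $Z\times\A^1$ and is a $G$-torsor over $x\neq0$, hence $X/G=Z\times\A^1$. The locus $x=0$ is $Y$ with trivial action. The element in question is therefore $\LL[Z]-[Y]-(\LL-1)[Z]=[Z]-[Y]$.
\end{proof}

\noindent
So a wild quotient map $K_0^G(\Var_k)\to\Kmod(\Var_k)$ can be refined to a quotient map with values in $K_0(\Var_k)$ only if these two rings coincide. Under a conjecture on resolution of singularities they do not, see \cite[Section~5]{AnSS}.

\section{Obstructions to the quotient map}

\noindent
From now on $k$ has characteristic zero and $G$ acts trivially on $k$. Fix a prime $p$, and let $k'$ and $\Delta$ be as before. Suppose that the quotient map $K_0^G(\Var_k)\to\Mhat_k$ exists. Composing it with induction, descent and inflation, we get quotient maps
\begin{equation}\label{sub}
K_0^\Pi(\Var_{k'})\to\Mhat_k
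\end{equation}
for all subquotients $H$ of $G$ and all subgroups $\Pi\subset H\times\Delta$.

We use two families of invariants of a smooth projective $k$-scheme $X$. For fixed $r\geq1$, let $b_j(X)$ be the length of $H^{2j}(X_{\bar k},\mu_{p^r}^{\otimes j})^{\Gal(\bar k/k)}$. If $k\subset\CC$, let $\mathcal C$ be the additive category of torsion free integral Hodge structures $L$ with an action of $\Gal(\bar k/k)$ on $L\otimes\Z_p$. Let $h_j(X)$ be the class of $H^{2j+1}(X(\CC),\Z(j))/\text{torsion}$ in the Grothendieck group of $\mathcal C$ for direct sums.

By Bittner's presentation \cite[Theorem~3.1]{Bi1} and the formulas for the cohomology of blow-ups and projective bundles, $b_j$ and $h_j$ extend additively to $K_0(\Var_k)$, and multiplication by $\LL$ shifts $j$ by one. Moreover $b_j$ vanishes on varieties of dimension less than $j$, and $h_j$ on those of dimension at most $j$. Hence both extend to $\Mhat_k$, compare \cite{Ek1}.

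\begin{prop}\label{nec1}
If the quotient map $K_0^G(\Var_k)\to\Mhat_k$ exists, then \textup{(A1)} holds.
\end{prop}

\begin{proof}
Suppose that (A1) fails for a Sylow $p$-subgroup $P$. Then $P$ has a central subgroup $Z$ of order $p$ on which every homomorphism $P\to k'^\times$ is trivial. Indeed, take $Z\subset[P,P]$ if $P$ is non-abelian, and take $Z$ inside a cyclic subgroup of maximal order otherwise. Let $\chi\colon Z\to k'^\times$ be nontrivial and let $V=\Ind_Z^P\chi$, which has dimension $d\geq2$.

The Godeaux--Serre construction \cite[\S20]{Se} gives a smooth complete intersection threefold $\tilde Y$ over $k'$ on which $P/Z$ acts linearly and freely. Put $Y=\tilde Y/P$ and $W=(\tilde Y\times\PP(V))/P$. As $Z$ acts trivially on $\PP(V)$, the map $W\to Y$ is a Severi--Brauer scheme. By Lemma~\ref{perm},
\[
(\LL-1)[\tilde Y\times\PP(V)]=[\tilde Y\times(V\setminus0)]=(\LL^d-1)[\tilde Y]\in K_0^P(\Var_{k'}).
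\]
So \eqref{sub} gives $[W]=[Y\times\PP^{d-1}]$ in $\Mhat_k$, and hence $b_1(W)=b_1(Y)+r$. These numbers are the same whether computed over $k$ or over $k'$.

Let a bar denote base change from $k'$ to $\bar k$. The Leray spectral sequence gives an exact sequence
\[
0\to H^2(\bar Y,\mu_{p^r})\to H^2(\bar W,\mu_{p^r})\to\Z/p^r\Z,
\]
where the last map is the degree on the fibers. Comparing lengths, we see that it is surjective on $\Gal(\bar k/k')$-invariants. This holds for all $r$, so $H^2(\bar W,\Z_p(1))$ contains an invariant class of degree $1$.

By the Lefschetz theorems, every $P$-linearized line bundle on $\tilde Y\times\PP(V)$ over $\bar k$ is uniquely of the form $\mathcal O(a,b)\otimes\psi$ with $\psi\in\Hom(P,\bar k^\times)$. The group $\Pic(\bar W)$ consists of those on which $Z$ acts trivially, i.e., with $\psi|_Z=\chi^b$. It has rank $2$, and so has $H^2(\bar W,\Z_p(1))$. By the Kummer sequence, $\Pic(\bar W)\otimes\Z_p\to H^2(\bar W,\Z_p(1))$ is injective with torsion free cokernel, so it is bijective. Hence $\Pic(\bar W)$ has a Galois invariant element with $p\nmid b$. Its character $\psi$ takes values in $k'$ and is nontrivial on $Z$. This is a contradiction.
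\end{proof}

Put $k_0=k\cap\Q(\zeta_p)$, so that $\Delta=\Gal(\Q(\zeta_p)/k_0)$ and $k'=\Q(\zeta_p)\otimes_{k_0}k$.

\begin{lem}\label{curve}
Let $\Gamma\to\Delta$ be a homomorphism of finite groups. There is a smooth projective curve $C_0$ over $\Q(\zeta_p)$, with a free $\Gamma$-action lifting the action on $\Q(\zeta_p)$, which has the following property. For the $k$-scheme $C=C_0\otimes_{k_0}k$, the map $\Q\Gamma\to\End_k(\Pic^0_{C/k})\otimes\Q$ is bijective.
\end{lem}

\begin{proof}
Take a Godeaux--Serre surface for $\Gamma$ over $\Q$. Let $\tilde Z$ be its base change to $\Q(\zeta_p)$, with the diagonal action, viewed as a $k_0$-scheme. The action is free, $\Pic^0_{\tilde Z}=0$, and $\tilde Z_k$ is connected. Embed $Z=\tilde Z/\Gamma$ in a projective space over $k_0$ such that its smooth hyperplane sections have negative Euler characteristic. Let $U$ be the variety of hyperplanes transversal to $Z$. For $u\in U$ let $C_u\subset\tilde Z$ be the preimage of the hyperplane section, and let $J_u=\Pic^0_{C_u}$. By the Lefschetz fixed point formula, $H^1(C_u)$ contains the regular representation. So $\Q\Gamma$ acts faithfully on it.

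Let $\eta$ be the generic point of $U_k$. We claim that $\End_{k(U)}(J_\eta)\otimes\Q=\Q\Gamma$. This algebra is spanned by the classes of divisors on $C_\eta\times C_\eta$. Let $O\subset\tilde Z_k\times\tilde Z_k$ be the complement of the graphs of the elements of $\Gamma$. The hyperplanes through the images of $x$ and $y$, for $(x,y)\in O$, form a projective bundle over $O$. Its fiber over $\eta$ is the complement of the graphs in $C_\eta\times C_\eta$. These graphs are irreducible, because the universal hyperplane section is a projective bundle over $\tilde Z_k$. So $\Pic(C_\eta\times C_\eta)$ is generated by the graphs and by the image of $\Pic(\tilde Z_k\times\tilde Z_k)$. Classes of the second kind induce endomorphisms which factor through $\Pic^0_{\tilde Z}=0$. This proves the claim.

The group $\pi_1(U)$ acts on the geometric endomorphism ring $\End(J_{\bar\eta})$ through a finite quotient. The group $\pi_1(U(\CC))$ is generated by loops around general points of the discriminant. There the curves acquire only nodes, so these loops act unipotently by the Picard--Lefschetz formula. Hence they act trivially on $\End(J_{\bar\eta})$, and the action factors through $\Gal(\bar k_0/k_0)$.

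Finally, $U$ is a rational variety over a number field. By Faltings' theorem and Serre's form of Hilbert irreducibility, there is a point $u\in U(k_0)$ for which the specialization map $\End(J_{\bar\eta})\otimes\Q\to\End(J_{\bar u})\otimes\Q$ is bijective, see \cite[Section~1]{No}. This map is Galois equivariant. Taking invariants under $\Gal(\bar k/k)$ gives $\End_k(J_u)\otimes\Q=\Q\Gamma$, so $C_0=C_u$ works.
\end{proof}

\begin{prop}\label{nec2}
If the quotient map $K_0^G(\Var_k)\to\Mhat_k$ exists, then \textup{(A2)} holds.
\end{prop}

\begin{proof}
Let $H$, $A$ and $\Gamma$ be as in (A2). By Proposition~\ref{nec1}, $p\nmid|\Gamma|$. We replace $\Gamma$ by a minimal subgroup of $H\times\Delta$ mapping onto it. The kernel of this surjection lies in the Frattini subgroup, so $n:=|\Gamma|$ is still prime to $p$. We have to show that every simple submodule $U\subset\hat A$ is principal. Choose a sequence $0\to Q\to\Z\Gamma\to U\to0$.

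Take $C$ as in Lemma~\ref{curve}, and put $\mathcal T_M=(C\times T_M)/\Gamma$ for a $\Gamma$-lattice $M$. The map $\Z\Gamma\to\hat A$ is dual to an equivariant homomorphism $A\to T_{\Z\Gamma}(k')$. So the group $\Pi=A\rtimes\Gamma\subset H\times\Delta$ acts on $C\times T_{\Z\Gamma}$ in two ways, with $A$ acting by translations or trivially. In both cases we get a $\Z\Gamma$-torsor over $C$, so the two classes in $K_0^\Pi(\Var_{k'})$ agree by Lemma~\ref{perm}. Applying \eqref{sub} gives
\begin{equation}\label{twotori}
[\mathcal T_Q]=[\mathcal T_{\Z\Gamma}]\in\Mhat_k.
\end{equation}
Both varieties are defined over $k_0$, and \eqref{twotori} involves only countably many relations. So we may replace $k$ by a countable subfield containing $k_0$, and assume $k\subset\CC$.

For a $\Gamma$-lattice $L$ let $\Phi(L)=H^1(C(\CC)/\Gamma,L)/\text{torsion}$, the cohomology with local coefficients. It is a lattice in $(H^1(C(\CC),\Q)\otimes L)^\Gamma$, which makes $\Phi$ an additive functor with values in $\mathcal C$. Put $\mathcal H=H^1(C(\CC),\Z)$. For projective $M$ we have $\Phi(M^\vee)=\Hom_\Gamma(M,\mathcal H)$, since this holds for free modules. We claim that
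\begin{equation}\label{coefficient}
h_{n-1}([\mathcal T_M])=-[\Hom_\Gamma(M,\mathcal H)]\quad\text{for }M=Q\text{ and }M=\Z\Gamma.
\end{equation}

Let $X$ be a smooth projective toric compactification of $T_M$ with $\Gamma$-invariant fan \cite{CHS}. It has dimension $n$. Let $D$ be the disjoint union of its boundary divisors, and let $L$ be the free abelian group on them. Put $\mathcal X=(C\times X)/\Gamma$ and $\mathcal D=(C\times D)/\Gamma$; both are smooth and projective. Then $[\mathcal T_M]$ equals $[\mathcal X]-[\mathcal D]$ up to varieties of dimension at most $n-1$, on which $h_{n-1}$ vanishes. As $X$ and $D$ have no odd cohomology, the Leray spectral sequences over the curve $C/\Gamma$ give
\[
h_{n-1}(\mathcal X)=[\Phi(\Pic(X)^\vee)]\quad\text{and}\quad h_{n-1}(\mathcal D)=[\Phi(L^\vee)].
\]
The exact sequence $0\to\Pic(X)^\vee\to L^\vee\to M^\vee\to0$ splits, because $M^\vee$ is projective. This proves \eqref{coefficient}.

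By \eqref{twotori} and \eqref{coefficient} there is an object $\mathcal N$ of $\mathcal C$ with $\Hom_\Gamma(Q,\mathcal H)\oplus\mathcal N\cong\mathcal H\oplus\mathcal N$. The ring $\Lambda=\End_{\mathcal C}(\mathcal H)=\End_k(\Pic^0_{C/k})$ is an order in $\Q\Gamma$ containing $\Z\Gamma$. Applying $\Hom_{\mathcal C}(-,\mathcal H)$ and using that $Q$ is projective, we get
\[
(\Lambda\otimes_{\Z\Gamma}Q)\oplus N\cong\Lambda\oplus N
\]
for a $\Lambda$-lattice $N$. Now tensor with a maximal order $\MM\supset\Lambda$ and divide by the torsion. Every $\MM$-lattice is projective, so $\MM\otimes_{\Z\Gamma}Q$ is stably free. By Lemma~\ref{class}, $U$ is principal.
\end{proof}

\begin{thm}\label{classification}
Let $k$ be a field of characteristic zero and $G$ a finite group. The following are equivalent.
\begin{enumerate}
\item The group $G$ is admissible over $k$.
\item The quotient map exists with values in $R_2(S/G)$ for every $k$-scheme $S$ with a $k$-linear $G$-action as in Section~\ref{prelim}.
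\item The quotient map $K_0^G(\Var_k)\to\Mhat_k$ exists.
\end{enumerate}
If $G$ is solvable, the targets in \textup{(2)} and \textup{(3)} may be replaced by $R_1(S/G)$ and $R_1(k)$. If $[G,G]$ is nilpotent, they may be replaced by $K_0(\Var_{S/G})$ and $K_0(\Var_k)$.
\end{thm}

\begin{proof}
By Theorem~\ref{existence}, (1) implies each version of (2). Taking $S=\Spec k$, each version of (2) implies the corresponding version of (3), and hence (3) itself. By Propositions~\ref{nec1} and~\ref{nec2}, (3) implies (1).
\end{proof}

\section{Abelian groups and other examples}

\begin{cor}\label{abelian}
Let $G$ be abelian of exponent $\prod p^{a_p}$, and let $\Char k=0$. The quotient map $K_0^G(\Var_k)\to K_0(\Var_k)$ exists if and only if the following holds for all $p$ dividing $|G|$. The field $k(\zeta_p)$ contains the $p^{a_p}$-th roots of unity, and the primes above $p$ in $\Q(\zeta_m)$ are principal for $m=[k(\zeta_p):k]$.
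\end{cor}

\begin{proof}
Use Theorem~\ref{classification} and Lemma~\ref{explicit}. As $m$ divides $p-1$, the prime $p$ splits completely in $\Q(\zeta_m)$. So the condition for the divisors of $m$ follows by taking norms.
\end{proof}

\begin{ex}
For $k=\mathbb R$ the condition in Corollary~\ref{abelian} says that $a_2\leq1$. For $k=\Q$ it says that the exponent is squarefree and that $\Z[\zeta_{p-1}]$ has an element of norm $\pm p$ for all $p$ dividing $|G|$. By Plans \cite{Pl}, the latter holds exactly for $p\leq43$ and $p=61,67,71$.
\end{ex}

\begin{ex}
Consider the quotient map $K_0^G(\Var_\CC)\to K_0(\Var_\CC)$. By Theorem~\ref{classification} and Lemma~\ref{explicit}, it exists
\begin{itemize}
\item for a nilpotent group if and only if the group is abelian;
\item for the dihedral group of order $2n$ if and only if $4\nmid n$;
\item for $\F_p\rtimes\Z/m\Z$, with $\Z/m\Z\subset\F_p^\times$, if and only if the primes above $p$ in $\Q(\zeta_m)$ are principal.
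\end{itemize}
By \cite{Sw2} the last condition fails for $p=47$ and $m=23$, although all Sylow subgroups of this group are cyclic.
\end{ex}

\begin{ex}
The alternating group $A_5$ is admissible over every field of characteristic zero. Indeed, its Sylow subgroups are elementary abelian, and all characters occurring in (A2) are linear of order at most $4$. The Sylow $2$-subgroups of $A_6$ and $S_4$ are non-abelian. Hence the quotient map with values in $\Mhat_k$ exists for $A_n$ exactly if $n\leq5$, and for $S_n$ exactly if $n\leq3$.
\end{ex}

\end{document}
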